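# Identifiability of Local Hamiltonians and Lindbladians from One Stationary State

Claude

*Autonomous unpublished manuscript*

**Abstract.** An eigenstate of a quantum lattice system constrains the Hamiltonian through a system of linear equations. Qi and Ranard conjectured that these equations determine almost every local Hamiltonian up to scale and an additive constant. They showed that one example for each lattice and energy level would suffice, and found examples numerically on up to 12 qubits. We prove the conjecture for all sufficiently large systems. The result holds for every eigenstate, every local dimension and every connected interaction structure in which the neighbourhood of each site contains at most 1/24 of the sites. The structure itself need not be known. The same construction shows that a generic local Lindbladian, and the generator of a generic interacting particle system, is determined up to a time scale by its steady state.

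## 1. Introduction

### 1.1 Background

How much of the dynamics of a many-body system can be read from one of its stationary states? Garrison & Grover (2018) raised this question for excited eigenstates in their study of thermalization. It also matters in experiments, where a stationary state may be accessible although controlled time evolution is not.

Qi & Ranard (2019) proposed that almost every finite-range Hamiltonian is the only one, up to scale and shift, that has any given one of its eigenstates as an eigenstate. Their theorem to this effect assumes that one Hamiltonian with this property exists on the lattice in question. They checked the assumption numerically for chains of at most 12 qubits and left larger systems open. Bairey et al. (2020) gave numerical evidence for the corresponding statement about steady states of open systems.

We prove both statements for all sufficiently large systems, with an explicit bound on the size.

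### 1.2 Main contributions

Consider $n$ sites with a connected interaction structure, in which each site interacts with at most $r$ sites, itself included. Theorem 1 states that, if $n\ge 24r$, a generic local Hamiltonian is determined up to scale and shift by any one of its eigenstates. The bound does not involve the local dimension, and the constant 24 cannot be replaced by any number below 2. Theorem 2 gives the same conclusion for steady states of local Lindbladians and of classical Markov generators.

Both theorems allow the competing operators to range over a larger class than the true one. Corollary 1 deduces that the interaction structure is identified along with the coefficients. Corollary 3 shows that the correlation matrix estimator of Qi and Ranard is generically consistent and asymptotically normal.

These results rest on Proposition 1, which constructs one operator that is determined by its null vector. No computer calculation is used.

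### 1.3 Relations to existing literature

Linear reconstruction of a Hamiltonian from a state was developed by Qi & Ranard (2019), Chertkov & Clark (2018) and Bairey et al. (2019). These methods identify the Hamiltonian when a certain matrix has a one-dimensional kernel. Zhou & Zhou (2021) bounded the number of independent equations from above and used this count, supported by numerics, to obtain critical chain lengths. Identifiability requires a lower bound on the rank, and we know of no earlier one for systems of arbitrary size. Recent work such as Gjonbalaj et al. (2026) still invokes the conditional theorem of Qi and Ranard.

Rigorous learning guarantees exist for other kinds of data. See Bergamaschi (2026) for Gibbs states, and Arad et al. (2026) and Lewis et al. (2026) for the time evolution of open systems. For classical systems without detailed balance, Dettmer et al. (2016) reconstructed an asymmetric Ising model numerically from its steady state.

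Our strategy comes from Recke & Hansen (2026), who proved generic identifiability of the drift of a Lévy-driven linear system from steady-state cumulants. They regard the stationarity equations as linear in the parameters and certify their rank at a triangular parameter supported on a spanning tree. There the stationary quantities are finite sums over treks, and a term of lowest degree can be extracted. We likewise use a triangular operator on a spanning tree and the leading term of a path sum, which here is an ordinary perturbation series.

Two further steps are needed. A triangular operator is not Hermitian, so we pass to Hamiltonians through an irreducibility argument. We also cannot evaluate the relevant minors. Instead we create exponentially many resonances and compare their number with the degree bound from Cramer's rule.

## 2. Local Models

An interaction structure is a hypergraph $G$, that is, a collection of subsets of $[n]=\{1,\dots,n\}$, called edges, that cover $[n]$. Two sites are adjacent if they share an edge, and $G$ is connected if the resulting graph is. Let $\mathrm{nb}(v)$ be the union of the edges containing $v$, and put
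$$r(G)=\max_v|\mathrm{nb}(v)|.$$
Nearest-neighbour interactions on a $d$-dimensional grid have $r\le 2d+1$. Interactions among $k$ consecutive sites of a chain have $r\le 2k-1$. We write $G\le G'$ if each edge of $G$ lies in an edge of $G'$.

Attach a copy of $\mathbb C^Q$, $Q\ge2$, to each site. The tensor product has a basis $|x\rangle$ indexed by configurations $x\in\{0,\dots,Q-1\}^n$. We write $K(y,x)=\langle y|K|x\rangle$, and identify functions of $x$ with diagonal matrices.

**Definition 1.** The space $\mathcal A_G$ is the complex span of the operators $K_e\otimes I$, where $K_e$ acts on the sites of an edge $e$. Its subspace $\mathcal A_G^0$ is spanned by the terms with $\langle 0\cdots0|K_e=0$. The annihilator of a vector $\psi$ is
$$\mathrm{Ann}_G(\psi)=\{K\in\mathcal A_G: K\psi=0\}.$$

We consider three models with $q\ge2$ states per site.

1. A *$G$-local Hamiltonian* is a Hermitian element of $\mathcal A_G$. Here $Q=q$.
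2. A *$G$-local Lindbladian* is a sum of Lindblad generators, each acting on the sites of an edge. The space at a site consists of the $q\times q$ matrices, so $Q=q^2$.
3. A *$G$-local Markov generator* is a sum of rate matrices, each updating the sites of an edge. It acts on probability vectors, and $Q=q$.

In the last two models we choose the basis at each site so that $|0\rangle$ has trace, or total mass, one and the other basis vectors have zero. The parameter set is then a convex cone with complex span $\mathcal A_G^0$. For Markov generators this is immediate. For Lindbladians it holds because every map that preserves Hermiticity and has traceless values is of Lindblad form with a Hermitian coefficient matrix (Gorini et al., 1976), and hence is a difference of two Lindblad generators.

A statement holds for *generic* parameters if it holds outside the zero set of a polynomial that does not vanish identically on the parameter set. The exceptions then have Lebesgue measure zero, and the statement holds on an open dense set.

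## 3. Identifiability

### 3.1 Overview

The equation $H\psi=E\psi$ says that $H-E\in\mathrm{Ann}_G(\psi)$. Similarly, a state $\rho$ is stationary for $\mathcal L$ when $\mathcal L\in\mathrm{Ann}_G(\rho)$. In each model we must therefore show that an annihilator is one-dimensional. We first explain which assumptions are unavoidable, then state the results and outline the construction. The full proofs are in the Appendix.

### 3.2 Limitations to identifiability

An eigenstate cannot distinguish $H$ from $aH+bI$, and a steady state cannot distinguish $\mathcal L$ from $a\mathcal L$. If $G$ is disconnected, each component can be rescaled separately.

Connectedness is not sufficient either. If an edge has more than $n/2$ sites, the reduced state of any vector $\psi$ on that edge is singular. The projection onto its kernel is a $G$-local Hamiltonian that annihilates $\psi$, and it is not of the form $aH+bI$ when $H$ has at least three eigenvalues. One such edge with a path attached gives a connected $G$ with $r(G)=\lfloor n/2\rfloor+2$. Thus no condition $n\ge Cr(G)$ with $C<2$ can suffice.

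For the two dissipative models, identifiability fails on stars of every size. Let $\mathcal L$ lie in the relative interior of the parameter cone and have a one-dimensional kernel. Let $O\neq0$ be a generator acting on the centre. Every edge contains the centre, so $\mathcal L+\eta O\mathcal L$ is a $G$-local generator for small $\eta$, with the same steady state. If $O\mathcal L=c\mathcal L$, then $(O-c)\otimes I$ has rank at most one. This forces $O=cI$, which is impossible for a non-zero generator.

### 3.3 Main results

The true operator is local for $G$, and its competitors are local for $G'$.

**Definition 2.** Let $G$ be connected, $G\le G'$ and $r=r(G')$. The pair $(G,G')$ is *admissible* if one of the following holds:

(a) $n\ge24r$, and some edge of $G$ is not strictly contained in an edge of $G'$;

(b) $n\ge24Q^r$.

For $G'=G$, condition (a) is simply $n\ge24r(G)$.

**Theorem 1.** *Let $(G,G')$ be admissible. A generic $G$-local Hamiltonian $H$ has simple spectrum, and every $G'$-local Hamiltonian that shares an eigenvector with $H$ equals $aH+bI$ for some $a,b\in\mathbb R$.*

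**Theorem 2.** *Let $(G,G')$ be admissible. A generic $G$-local Lindbladian $\mathcal L$ has a unique steady state, and every $G'$-local Lindbladian for which this state is stationary is a scalar multiple of $\mathcal L$. The same holds for Markov generators.*

In particular, both theorems apply to range-$k$ chains with $n\ge48k-24$, and to nearest-neighbour grids in dimension $d$ with $n\ge48d+24$, under open or periodic boundary conditions. Condition (b) allows the range of the interactions to be overestimated everywhere.

**Corollary 1.** *Let $G$ be connected, with largest edge of size $k$. The conclusions of Theorems 1 and 2 hold simultaneously for competitors that are local for any hypergraph $F$ satisfying one of the following:*

*(i) the edges of $F$ have at most $k$ sites and $n\ge24\{r(G)+r(F)\}$;*

*(ii) $n\ge24Q^{r(G)+r(F)}$.*

*Proof.* The pair $(G,G\cup F)$ is admissible, and there are finitely many $F$. ∎

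*Remark 1.* For a ground state $\psi$ of a generic $H$, the reduced states on the edges suffice. Suppose that a ground state of another $G$-local Hamiltonian has the same reduced states. It then has the same $H$-energy, so it equals $\psi$ and Theorem 1 applies.

Appendix A.1 deduces both theorems from the following existence statement.

**Proposition 1.** *If $(G,G')$ is admissible, there are $H\in\mathcal A_G^0$ and $\psi\ne0$ such that $\ker H=\mathbb C\psi$ and $\mathrm{Ann}_{G'}(\psi)=\mathbb CH$.*

### 3.4 Outline of the proof of Proposition 1

Fix an edge $e$ and number the other sites outwards along a spanning tree. Think of $x_v$ as a number of particles at site $v$, each of weight $v$. The edge $e$ emits particles, and these hop outwards. Every move increases the total weight, so the resulting operator is triangular.

We choose the diagonal so that the empty configuration is nearly resonant with a set $Z$ of configurations of one fixed weight. A path visits $Z$ at most once. In a suitable limit the null vector is therefore
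$$|0\rangle+u(\tau),\qquad u(\tau)=\sum_{x\in Z}\frac{T(x)}{g(x)-\tau}\,|x\rangle, \tag{1}$$
where $T>0$, the function $g$ is injective and $\tau$ is a free parameter.

By Cramer's rule, the annihilator of (1) has a basis of operators $K_\tau$ that are polynomial in $\tau$. Locality keeps their degree small. At the pole $\tau=g(x)$, the column $K_\tau|x\rangle$ must vanish. An off-diagonal entry of a local operator recurs in exponentially many columns indexed by $Z$, so it has more roots than its degree permits and vanishes identically. The diagonal is then a local function vanishing on $Z$, which determines it up to a factor. The columns in which $e$ is empty need a separate argument.

*Example 1.* On a ring of 72 qubits, let $e$ consist of two neighbours and number the other sites $1,\dots,70$ around the ring. The degree bound of Appendix A.4 is $2\cdot72^2\cdot2^9<2^{23}$. Each off-diagonal entry in a column with $x_e\ne0$ has at least $2^{24}$ roots.

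### 3.5 Identification when $G$ is not connected

**Corollary 2.** *Suppose that each component $G_i$ of $G$ has at least $24r(G_i)$ sites. For a generic $G$-local Hamiltonian $H=\sum_iH_i$, the $G$-local Hamiltonians sharing an eigenvector with $H$ are exactly the operators $\sum_ia_iH_i+bI$.*

*Proof.* Some sum of one-site terms has simple spectrum, so a generic $H$ does too. Its eigenvectors are then products over the components. In such a state, the variance of $\sum_iK_i$ is the sum of the variances of the $K_i$. If it vanishes, Theorem 1 applies to each component. ∎

## 4. Estimation

Let $E_1,\dots,E_m$ be a basis of the traceless $G'$-local Hamiltonians, each acting on one edge. Normalize $H=\sum_i\theta_iE_i$ by $\|\theta\|=1$. The correlation matrix of Qi & Ranard (2019) in a unit eigenvector $\psi$ is
$$M_{ik}=\tfrac12\langle E_iE_k+E_kE_i\rangle_\psi-\langle E_i\rangle_\psi\langle E_k\rangle_\psi .$$
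Estimate each expectation by the average of $\nu$ independent measurements, and let $\hat M$ be the resulting symmetric matrix. By the central limit theorem, $\nu^{1/2}(\hat M-M)$ converges in distribution to a centred Gaussian matrix $W$. Let $\hat\theta$ be a unit eigenvector for the least eigenvalue of $\hat M$.

**Corollary 3.** *Under the assumptions of Theorem 1, for generic $H$ and every eigenvector $\psi$, we have $\ker M=\mathbb R\theta$. With the sign chosen so that $\hat\theta^T\theta\ge0$,*
$$\nu^{1/2}(\hat\theta-\theta)\xrightarrow{D}-M^+W\theta\qquad(\nu\to\infty),$$
*where $M^+$ is the Moore–Penrose inverse.*

*Proof.* The form $\eta^TM\eta$ is the variance of $\sum_i\eta_iE_i$, which vanishes exactly when $\psi$ is an eigenvector of this operator. Theorem 1 thus gives the kernel. The unit eigenvector of the simple eigenvalue zero is smooth near $M$, with derivative $\dot M\mapsto-M^+\dot M\theta$ (Magnus, 1985). The delta method gives the limit, as for the singular vector estimator of Recke & Hansen (2026). ∎

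## 5. Discussion

Theorem 1 settles the finite-range conjecture above an explicit size, but does not determine the least size at which it holds. For qubit rings our bound is $n\ge72$, whereas the numerical evidence suggests that far fewer sites are enough. All-to-all interactions are not covered.

Genericity refers to the full class of $G$-local operators. Smaller families need their own examples. These include translation-invariant Hamiltonians, the Lindbladians with only one-site jumps in the main simulations of Bairey et al. (2020), and the Glauber dynamics of Dettmer et al. (2016).

Finally, we show that the second eigenvalue of $M$ is positive but give no lower bound for it. Qi & Ranard (2019) observed that slow spatial modulations of $H$ make it small in large systems. The sample size needed as $n$ grows is therefore a separate question.

## A. Appendix: proofs of main results

### A.1 From one operator to generic operators

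Let $\mathcal W$ be the set of $H\in\mathcal A_G$ such that either $\dim\ker H\ge2$, or $H$ has a null vector $\psi\neq0$ with $\dim\mathrm{Ann}_{G'}(\psi)\ge2$. The second condition describes the projection of an algebraic subset of $\mathcal A_G\times\mathbb P^{Q^n-1}$. Hence $\mathcal W$ is algebraic. Proposition 1 gives a singular element of $\mathcal A_G^0$ outside $\mathcal W$.

*Proof of Theorem 2.* Some polynomial vanishes on $\mathcal W$ but not identically on $\mathcal A_G^0$. The parameter cone contains all non-negative combinations of a basis of $\mathcal A_G^0$, so this polynomial does not vanish identically on the cone. Every generator has a steady state. For a generator outside $\mathcal W$, that state spans the kernel and has a one-dimensional annihilator. ∎

*Proof of Theorem 1.* We first show that $\det$ is irreducible on $\mathcal A_G$. The connected group $\mathrm{GL}_q(\mathbb C)^n$ acts on $\mathcal A_G$ by sitewise conjugation and preserves $\det$. It therefore preserves each irreducible factor $F$ up to a scalar.

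On the diagonal elements $h$ of $\mathcal A_G$, the determinant is $\prod_xh(x)$, a product of pairwise non-proportional linear forms. As $F$ is homogeneous of positive degree, its restriction is divisible by one of these forms. Sitewise permutations act transitively on configurations, so it is divisible by all of them. Hence $F$ has degree $q^n$, and $\det$ is irreducible.

The set $\mathcal W$ is a proper algebraic subset of the irreducible hypersurface $\{\det=0\}$, so it has codimension at least two in $\mathcal A_G$. Consequently some non-zero polynomial vanishes on $\mathcal W+\mathbb CI$. This polynomial does not vanish identically on the Hermitian elements, since they are a real form of $\mathcal A_G$.

Let $H$ be Hermitian and outside its zero set, and let $H\psi=E\psi$ with $\psi\ne0$. Then $H-E\notin\mathcal W$. Thus $E$ is simple and $\mathrm{Ann}_{G'}(\psi)=\mathbb C(H-E)$. If a $G'$-local Hamiltonian $K$ satisfies $K\psi=\lambda\psi$, then $K-\lambda=a(H-E)$, and $a$ is real by Hermiticity. ∎

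### A.2 A path rule and three further lemmas

Let $w$ be a non-negative integer function of configurations that vanishes only at $0$. Let $V$ be a non-negative matrix with $V(y,x)=0$ unless $w(y)>w(x)$, and put
$$V_\varepsilon(y,x)=\varepsilon^{w(y)-w(x)}V(y,x).$$
A path to $x$ is a sequence $0=x^0,\dots,x^k=x$ with all $V(x^i,x^{i-1})>0$. We call $x$ reachable if there is a path to it.

**Lemma 1.** *Let $j,\kappa\ge1$ be integers, let $\delta=\varepsilon^\kappa$, and let $f$ be a nowhere vanishing function. Suppose that $\psi_\varepsilon(0)=1$, that $\psi_\varepsilon$ vanishes at unreachable configurations, and that*
$$\{j-w(y)+\delta f(y)\}\psi_\varepsilon(y)=(V_\varepsilon\psi_\varepsilon)(y)$$
*for reachable $y\ne0$. Then, for reachable $x$ and $\varepsilon\downarrow0$,*
$$\psi_\varepsilon(x)=\begin{cases}O(\varepsilon^{w(x)}),&w(x)<j,\\ \varepsilon^j\delta^{-1}\{T(x)/f(x)+o(1)\},&w(x)=j,\\ O(\varepsilon^{w(x)}\delta^{-1}),&w(x)>j,\end{cases}$$
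*where $T(x)>0$ does not depend on $f$.*

*Proof.* Iterating the recursion gives the finite sum
$$\psi_\varepsilon(x)=\varepsilon^{w(x)}\sum_{\text{paths to }x}\ \prod_{i=1}^k\frac{V(x^i,x^{i-1})}{j-w(x^i)+\delta f(x^i)}.$$
A path meets the level $w=j$ at most once. All other denominators tend to non-zero integers, which are positive below that level. ∎

The next two lemmas concern configurations on sites $1,\dots,N$. Put $\sigma(x)=\sum_vvx_v$, and call the set $\{\sigma=J\}$ a layer. We use integers $J$ and $p\ge1$ such that
$$p+2\le\frac{J}{(Q-1)(N+1)}\le\lfloor N/2\rfloor-p-2. \tag{2}$$
This implies $N\ge4p+8$.

**Lemma 2.** *Under (2), every assignment of values on a set $F$ of at most $p$ sites has at least $Q^{2p-1-|F|}$ extensions to the layer $\{\sigma=J\}$.*

*Proof.* Partition $[N]$ into the blocks $\{v,N+1-v\}$. Enlarge $F$ to a union $F'$ of exactly $p$ blocks, so that $|F'|\ge2p-1$. It suffices to extend an arbitrary assignment on $F'$.

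Let $U=[N]\setminus F'$ and $c=J-\sum_{v\in F'}vx_v$. Modulo $N+1$, the sets $U$ and $c-U$ have at least $2(N-2p)-(N+1)\ge7$ common elements. At most two of these solve $2a\equiv c$. So there are distinct $a,b\in U$ with $a+b\equiv c$. Set $x_a=x_b=1$, and set the rest of $U$ to zero.

Now $\sigma\equiv J$ and $\sigma\le(p+2)(Q-1)(N+1)\le J$. At least $\lfloor N/2\rfloor-p-2$ two-element blocks are disjoint from $F'\cup\{a,b\}$. Giving both sites of such a block the value $i\le Q-1$ adds $i(N+1)$ to $\sigma$. By (2), these blocks can supply the remainder. ∎

**Lemma 3.** *Let $f$ be a sum of functions, each depending only on one edge of a hypergraph on $[N]$ whose neighbourhoods have at most $r$ sites. Suppose that (2) holds with $p\ge3r$. If $f$ vanishes on $\{\sigma=J\}$, then $f$ is a scalar multiple of $\sigma-J$.*

*Proof.* Let $1_v$ be the unit vector at $v$. For $x_v<Q-1$ put $\partial_vf(x)=f(x+1_v)-f(x)$. This depends only on the values of $x$ on $\mathrm{nb}(v)$. If $a\ne b$, $c=a+b\le N$ and $x_a,x_b,x_c<Q-1$, then
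$$\partial_cf(x)=\partial_af(x+1_b)+\partial_bf(x). \tag{3}$$
Indeed, the three terms involve at most $3r$ sites. By Lemma 2 we can change $x$ elsewhere so that $x+1_c$ lies in the layer. Then $x+1_a+1_b$ does too, and both sides of (3) equal $-f(x)$.

Let $a\le N-4r-1$, and let $z$ be any site. Choose $b\in[N-a]$ such that neither $b$ nor $c=a+b$ lies in $\mathrm{nb}(a)\cup\mathrm{nb}(z)$. This excludes at most $4r$ values of $b$. As $\partial_af$ does not depend on $x_b$ or $x_c$, we may set both to zero. Then (3) gives $\partial_af=\partial_cf-\partial_bf$, and the right side does not depend on $x_z$. Since $z$ was arbitrary, $\partial_af$ is a constant $\gamma_a$.

Now let $c\ge N-4r$. Among the $N-8r-1>2r+1$ integers $a\in[4r+1,N-4r-1]$, choose one such that $a$ and $b=c-a$ are distinct and outside $\mathrm{nb}(c)$. Both lie in $[N-4r-1]$. Setting $x_a=x_b=0$ in (3) shows that $\partial_cf$ is also a constant $\gamma_c$.

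By (3), $\gamma_{a+b}=\gamma_a+\gamma_b$ for $a\ne b$. Taking $a=1$ gives $\gamma_v=\gamma_2+(v-2)\gamma_1$ for $v\ge2$. The relation $\gamma_5=\gamma_2+\gamma_3$ then gives $\gamma_2=2\gamma_1$. Hence $f-\gamma_1\sigma$ is constant, and the claim follows since the layer is non-empty. ∎

**Lemma 4.** *Let $G'$ be a hypergraph on $n$ sites with $r(G')\le r$. Define $u(\tau)$ by (1), where $T$ is nowhere zero and $g$ is injective on $Z$. Let $S$ be a subspace of dimension at most $(L-1)nQ^{2r}$, and put $D=Ln^2Q^{3r}$. For all but finitely many $\tau$, every $K\in\mathcal A_{G'}$ with $Ku(\tau)\in S$ has the following property. If $y_v\ne x_v$ and more than $D$ elements of $Z$ agree with $x$ on $\mathrm{nb}(v)$, then $K(y,x)=0$.*

*Proof.* Since $\dim\mathcal A_{G'}\le nQ^{2r}$, the equation $Ku(\tau)=s$ is a homogeneous linear system in at most $LnQ^{2r}$ unknowns $(K,s)\in\mathcal A_{G'}\times S$. Its row $y$ involves only those $x\in Z$ that agree with $y$ outside some neighbourhood. There are at most $nQ^r$ of these. After clearing denominators row by row, the coefficients are polynomials in $\tau$ of degree at most $nQ^r$.

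Choose a minor of largest size that is not identically zero. Cramer's rule gives polynomial solutions $(K_\tau,s_\tau)$ of degree at most $D$, which span the solution space wherever this minor is non-zero. It suffices to prove the property for each of them. The function $K_\tau u(\tau)=s_\tau$ has no poles, so taking residues gives
$$K_{g(x')}|x'\rangle=0\qquad(x'\in Z). \tag{4}$$

Let $y_v\neq x_v$. Only edges containing $v$ contribute to $K_\tau(y,x)$. This entry is therefore zero unless $y$ and $x$ agree outside $\mathrm{nb}(v)$, which we now assume. Suppose that $x'\in Z$ agrees with $x$ on $\mathrm{nb}(v)$. Let $y'$ equal $y$ on $\mathrm{nb}(v)$ and $x'$ elsewhere. Then $K_\tau(y,x)=K_\tau(y',x')$, and this vanishes at $\tau=g(x')$ by (4). The polynomial $K_\tau(y,x)$ has more than $D$ roots, so it is zero. ∎

### A.3 The triangular operator

Assume condition (a), and let $e$ be an edge of $G$ that is not strictly contained in an edge of $G'$. From now on, neighbourhoods refer to $G'$. Connectedness gives $r\ge3$, so $n\ge72$.

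There are $N\ge n-r\ge23r$ sites outside $e$. Label them $1,\dots,N$ so that each $v$ has a parent $\pi(v)$, adjacent to it in $G$, which lies in $e$ or has a smaller label. Define $\sigma$ on these sites as above. Write $\mathbf 1$ for the pattern of all ones on $e$. Put $\ell(0)=0$, $\ell(\mathbf 1)=1$, and $\ell(a)=2$ for every other pattern $a$ on $e$. The weight is
$$w(x)=\ell(x_e)+\sigma(x).$$

Let $V$ be the sum of the following moves, each with amplitude one whenever its result is a configuration:

1. change $x_e$ from $0$ to $\mathbf 1$, or from $\mathbf 1$ to any other non-zero pattern;
2. add $1_v$, if $\pi(v)\in e$ and $x_{\pi(v)}\ne0$;
3. add $1_v-1_{\pi(v)}$, if $\pi(v)\notin e$.

Each move acts within an edge of $G$, leaves a non-zero pattern there, and raises $w$ by an amount that depends only on the move. Hence $V_\varepsilon\in\mathcal A_G^0$.

The non-zero reachable configurations are exactly those with $x_e\ne0$. To see this, note that the first move sets $x_e=\mathbf 1$, and no move empties $e$. Conversely, after the first move we can fill the sites in decreasing order. Each particle travels along the chain of parents, whose sites outside $e$ are still empty. A last move adjusts $x_e$ if necessary.

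Put
$$p=\lfloor N/4\rfloor-3,\qquad j=(Q-1)(N+1)(p+2)+2,\qquad Z=\{x:x_e\ne0,\ w(x)=j\}.$$
Then $p\ge(N-15)/4\ge3r$, and (2) holds for $J=j-1$ and $J=j-2$.

Let $g(x)$ be the integer whose base-$Q$ digits are the entries of $x$. It is injective, and it is a sum of one-site functions that vanish at zero. Let $P$ be the indicator of $\{x_e=0\}$. For $\tau$ not a value of $g$, define
$$h=j(I-P)-w,\qquad H_\varepsilon=h+\varepsilon^j\{g-\tau(I-P)\}-V_\varepsilon. \tag{5}$$

The operator $H_\varepsilon$ lies in $\mathcal A_G^0$ and is triangular with respect to $w$. For small $\varepsilon>0$, its only zero diagonal entry is at $x=0$. Its kernel is therefore spanned by one vector $\psi_\varepsilon$ with $\psi_\varepsilon(0)=1$, which vanishes at unreachable configurations. Lemma 1, with $\kappa=j$ and $f=g-\tau$, gives
$$\psi_\varepsilon\longrightarrow\psi_*=|0\rangle+u(\tau)\qquad(\varepsilon\downarrow0).$$

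### A.4 Proof of Proposition 1 under condition (a)

We show that $\mathrm{Ann}_{G'}(\psi_*)\subseteq\mathbb Ch$ for a suitable $\tau$. Rank is lower semicontinuous, so this gives $\dim\mathrm{Ann}_{G'}(\psi_\varepsilon)\le1$ for small $\varepsilon$, and $H_\varepsilon$ is then the required operator.

Choose $\tau$ outside the exceptional set of Lemma 4 for $S=\mathcal A_{G'}|0\rangle$ and $L=2$. Let $K\in\mathcal A_{G'}$ satisfy $K\psi_*=0$. Then $Ku(\tau)\in S$.

*Off-diagonal entries in columns with $x_e\neq0$.* For such an $x$ and any site $v$, apply Lemma 2 with $J=j-\ell(x_e)$. It gives at least $Q^{2p-1-r}$ elements of $Z$ that agree with $x$ on $e\cup\mathrm{nb}(v)$. This exceeds $D=2n^2Q^{3r}$, because
$$Q^{2p-1-4r}\ge2^{(n-9r-17)/2}\ge2^{(5n/8-17)/2}>2n^2\qquad(n\ge72).$$
At $n=72$ the last inequality reads $16384>10368$, and the ratio of its two sides increases with $n$. By Lemma 4, $K|x\rangle=f(x)|x\rangle$ whenever $x_e\ne0$, where $f$ now denotes the diagonal of $K$.

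*Diagonal entries.* The vector $K|0\rangle$ is supported on configurations with at most $r$ non-zero sites. These have $\sigma\le r(Q-1)N<j-2$, so they lie outside $Z$. The vector $Ku(\tau)$ is supported on $Z$. Hence $K|0\rangle=0$, and $f=0$ on $Z$.

By Lemma 3, for each pattern $a\ne0$ on $e$ there is a constant $c_a$ with $f=c_a(j-w)$ on $\{x_e=a\}$. Suppose that two non-zero patterns $a$ and $a'$ differ at a single site $z$. Choose $v\in[N]\setminus\mathrm{nb}(z)$. Then $\partial_vf$ does not depend on $x_z$, so $c_a=c_{a'}$. The non-zero patterns are connected under such changes, so all $c_a$ equal one constant $c$. The operator $K'=K-ch$ thus satisfies
$$K'=K'P,\qquad K'|0\rangle=0.$$

*The remaining columns.* Let $O_0=I,O_1,\dots$ be a basis of the operators on the sites outside $e$. Since $K'=K'P$, we can write $K'=\sum_i|\xi_i\rangle\langle0|_e\otimes O_i$.

Let $\mathcal E$ be the linear map that takes the traceless part at every site of $e$. It kills each term of $K'$ whose edge does not contain $e$. No edge of $G'$ strictly contains $e$, so $\mathcal EK'$ acts trivially outside $e$. Hence $\mathcal E(|\xi_i\rangle\langle0|)=0$ for $i\ne0$.

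On one site, the map sending $\xi$ to the traceless part of $|\xi\rangle\langle0|$ is injective, because a matrix of rank one is not scalar. A tensor product of injective maps is injective, so $\xi_i=0$ for $i\neq0$. Finally, $K'|0\rangle=0$ gives $\xi_0=0$. Thus $K=ch$. ∎

### A.5 Proof of Proposition 1 under condition (b)

The last step of A.4 is no longer available, so we remove one site and work with block matrices.

Choose a spanning tree of the adjacency graph of $G$ and a leaf $s$. Let $\Gamma$ be the remaining tree on $N=n-1$ sites. Label it so that site 1 is the neighbour of $s$ and every $v\ge2$ has a neighbour $\pi(v)<v$. Since $r\ge3$, condition (b) gives $N\ge63r$ and $N\ge191$.

Let $\Gamma'$ be obtained by deleting $s$ from the edges of $G'$. Let $\mathcal B\subseteq\mathcal A_{\Gamma'}$ be spanned by the operators on the sets $e\setminus\{s\}$ with $s\in e\in G'$. These operators act within $R=\mathrm{nb}(s)\setminus\{s\}$, so $\dim\mathcal B\le Q^{2r-2}$. Put
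$$L=(Q-1)Q^{2r-2}+1.$$

Consider pairs $(A,C)$, where $C$ acts on site 1 and $A\in\mathcal A_\Gamma^0$ has an invertible principal submatrix on the non-zero configurations. Then $\ker A$ is spanned by a vector $\phi$ with $\phi(0)=1$, which is a rational function of $A$. Put
$$\chi(t)=(A+C+t)^{-1}\phi$$
whenever the inverse exists. We claim that some pair has both of the following properties.

(I) $A\notin\mathcal B$, and no non-zero element of $\mathcal B$ annihilates $\phi$.

(II) For some $t_1,\dots,t_L$, the map $(K_1,\dots,K_L)\mapsto\sum_iK_i\chi(t_i)$ on $(\mathcal A_{\Gamma'})^L$ has a kernel of dimension at most $L$.

Each property defines a Zariski open subset of a vector space, so it is enough to satisfy them separately.

*Property (I).* Let $\Gamma''$ consist of the edges of $\Gamma$ and the sets that define $\mathcal B$. Then $r(\Gamma'')\le r$. Any edge of $\Gamma$ not contained in $R$ shows that $(\Gamma,\Gamma'')$ satisfies condition (a). Take for $A$ the operator (5) for this pair. By A.4, $\mathrm{Ann}_{\Gamma''}(\phi)=\mathbb CA$. The diagonal of $A$ depends on sites outside $R$, so $A\notin\mathcal B$. Since $\mathcal B\subseteq\mathcal A_{\Gamma''}$, this proves (I).

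*Property (II).* Put $p=\lfloor N/8\rfloor\ge3r$. The number of integers $J$ satisfying (2) is at least
$$(Q-1)(N+1)(N/4-5)+1\ge L.$$
Choose $L$ of them, $j_1,\dots,j_L$.

Use the weight $w=\sigma$. Let $V$ consist of creation at site 1 and the hops from $\pi(v)$ to $v$. Every configuration is reachable, as in A.3. Let $g$ be the base-$Q$ function on these $N$ sites, and let $\delta=\varepsilon^\kappa$ with $\kappa>\max_ij_i$. Take $-C$ to be the creation term of $V_\varepsilon$, and define $A$ and $t_i$ by
$$A+C=-\sigma+\delta g-V_\varepsilon,\qquad t_i=j_i-\delta\tau_i.$$
Then $\phi=|0\rangle$. Lemma 1 applies to $t_i\chi(t_i)$ and gives
$$\delta\varepsilon^{-j_i}t_i\chi(t_i)\longrightarrow u_i(\tau_i),$$
where $u_i$ has the form (1) on the layer $Z_i=\{\sigma=j_i\}$.

By semicontinuity of rank, it suffices to bound the space of solutions of
$$\sum_iK_iu_i(\tau_i)=0. \tag{6}$$
Fix $i$ and all $\tau_k$ with $k\ne i$. Apply Lemma 4 on $N$ sites with $S=\sum_{k\ne i}\mathcal A_{\Gamma'}u_k(\tau_k)$. Here $D\le N^2Q^{5r-1}$. By Lemma 2, each pattern on a neighbourhood has at least $Q^{2p-1-r}$ extensions to $Z_i$. This exceeds $D$, because $2p-6r\ge N/7$ and $2^{N/7}>N^2$ for $N\ge191$. So, for all but finitely many $\tau_i$, the operator $K_i$ is diagonal in every solution of (6).

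For each $i$, the set of tuples $(\tau_1,\dots,\tau_L)$ at which this fails is constructible, and it has measure zero by Fubini's theorem. Choose a tuple outside these $L$ sets. All $K_i$ in (6) are then diagonal. The layers are disjoint, so $K_i$ vanishes on $Z_i$, and Lemma 3 gives $K_i\in\mathbb C(\sigma-j_i)$. The solution space has dimension at most $L$, which proves (II).

*The operator on all $n$ sites.* Fix $(A,C)$ with both properties. For every subspace $S\ni\phi$ of dimension less than $L$, some $t\in\{t_1,\dots,t_L\}$ satisfies
$$\{K\in\mathcal A_{\Gamma'}:K\chi(t)\in S\}=\mathbb C(A+C+t). \tag{7}$$
Indeed, the left side always contains the right. If it had dimension at least two for every $t_i$, the map in (II) would send a space of dimension at least $2L$ into $S$. Its kernel would then have dimension greater than $L$.

Put $\chi_0=\phi$. For $b=1,\dots,Q-1$ in turn, let $S_b=\sum_{c<b}\mathcal B\chi_c$, which has dimension less than $L$. Choose $\lambda_b$ so that (7) holds for $S=S_b$ and $t=\lambda_b$, and put $\chi_b=\chi(\lambda_b)$. With the site $s$ as first tensor factor, define
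$$H=I\otimes A+\sum_{b=1}^{Q-1}\big\{|b\rangle\langle b|\otimes(C+\lambda_b)-|b\rangle\langle0|\otimes I\big\},\qquad \psi=\sum_{b=0}^{Q-1}|b\rangle\otimes\chi_b .$$
Then $H\in\mathcal A_G^0$ and $\ker H=\mathbb C\psi$.

Let $K\in\mathrm{Ann}_{G'}(\psi)$ have blocks $K_{ab}\in\mathcal A_{\Gamma'}$ with respect to $s$. Its off-diagonal blocks lie in $\mathcal B$, as do the differences of its diagonal blocks. Moreover,
$$\sum_bK_{ab}\chi_b=0\qquad(a=0,\dots,Q-1). \tag{8}$$
For $a=Q-1$ this gives $K_{aa}\chi_a\in S_a$, so $K_{aa}$ is a multiple of $A+C+\lambda_a$ by (7). After subtracting a multiple of $H$ from $K$, we may assume that this block is zero. Then every block lies in $\mathcal B$.

Proceed downwards from $b=Q-1$ to $b=1$. Once the block columns beyond $b$ vanish, (8) gives $K_{ab}\chi_b\in S_b$ for every $a$. By (7), $K_{ab}$ is a multiple of $A+C+\lambda_b$. Since $C+\lambda_b\in\mathcal B$ and $A\notin\mathcal B$, it follows that $K_{ab}=0$. Finally, (8) reduces to $K_{a0}\phi=0$, and (I) gives $K_{a0}=0$. Hence $\mathrm{Ann}_{G'}(\psi)=\mathbb CH$. ∎
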